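\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\sH}{\mathsf H}
\newcommand{\sK}{\mathsf K}
\newcommand{\sS}{\mathsf S}
\newcommand{\sD}{\mathsf D}
\newcommand{\sE}{\mathsf E}
\newcommand{\CKN}{\mathsf C_{\rm CKN}}
\newcommand{\CGN}{\mathsf C_{\rm GN}}

\begin{document}
\title{A second phase transition for Caffarelli-Kohn-Nirenberg inequalities in dimensions two and three}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the extremals of the Caffarelli-Kohn-Nirenberg interpolation inequalities beyond the onset of symmetry breaking. In dimensions two and three, and for every subcritical exponent $p$, we prove that the inequality with the smallest admissible interpolation parameter still has an extremal at the threshold where its best constant reaches the Gagliardo-Nirenberg constant. For nearby values of the interpolation parameter, the extremals jump as the weight varies. If $p\ge16$ in dimension two, or $p\ge5$ in dimension three, the jump takes place strictly inside the symmetry breaking region, between two non-radial extremals. Non-radial extremals are therefore not unique up to the invariances of the inequality, and symmetry breaking is followed by a second phase transition. Near the critical exponent, we describe this transition by means of explicit functions.
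\end{abstract}

\section{Introduction and main results}

This paper is about the extremals of a family of inequalities due to Caffarelli, Kohn and Nirenberg \cite{CKN}, mainly in the range of parameters where radial symmetry is lost. Let $d\ge2$ and $p\in(2,2^*)$, with $2^*=\infty$ if $d=2$ and $2^*=2d/(d-2)$ otherwise. Set
\[
a_c:=\frac{d-2}2\,,\qquad\vartheta:=d\,\frac{p-2}{2p}\,,\qquad\eta:=1-\vartheta=\frac dp-a_c\,.
\]
For $a<a_c$, let $b:=a+\eta$ and $\Lambda:=(a_c-a)^2$. For $\theta\in[\vartheta,1]$ we consider
\begin{equation}\label{CKN}
\left(\int_{\R^d}\frac{|u|^p}{|x|^{bp}}\,dx\right)^{\frac2p}\le\CKN(\theta,p,\Lambda)\left(\int_{\R^d}\frac{|\nabla u|^2}{|x|^{2a}}\,dx\right)^{\theta}\left(\int_{\R^d}\frac{|u|^2}{|x|^{2(a+1)}}\,dx\right)^{1-\theta},
\end{equation}
where $u$ lies in the completion of $C_c^\infty(\R^d\setminus\{0\})$ for the norm $\|\,|x|^{-a}\nabla u\|_2$ and the constant is optimal. An \emph{extremal} is a nonzero function for which equality holds. The inequality is invariant under multiplication by constants, dilations, orthogonal transformations and a Kelvin transformation. All of these preserve the \emph{Hardy quotient}
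\[
\sH[u]:=\frac{\|\,|x|^{-a}\,\nabla u\|_2^2}{\|\,|x|^{-(a+1)}\,u\|_2^2}\,,
\]
so that two extremals with different Hardy quotients are not equivalent.

Let $\CGN(p)$ be the best constant in the Gagliardo-Nirenberg inequality $\|u\|_p^2\le\CGN(p)\,\|\nabla u\|_2^{2\vartheta}\,\|u\|_2^{2\eta}$ on $\R^d$, and let
\[
\underline\Lambda(\theta,p):=\frac{4\,(d-1)\,\big((2\theta-1)\,p+2\big)}{(p-2)\,(p+2)^2}\,,\qquad\underline a(\theta,p):=a_c-\sqrt{\underline\Lambda(\theta,p)}\,.
\]
Notice that $\underline\Lambda(\vartheta,p)=4\,(d-1)^2/(p+2)^2$. The following facts are known.

\begin{theorem}[\cite{CW,FS,DET,DDFT,DE1}]\label{T:known}
Let $d\ge2$, $p\in(2,2^*)$, $a<a_c$ and $\theta\in[\vartheta,1]$.
\begin{enumerate}
\item[(i)] Inequality \eqref{CKN} has an extremal if $\theta>\vartheta$. If $\theta=\vartheta$, then $\CKN\ge\CGN$, and there is an extremal whenever $\CKN>\CGN$.
\item[(ii)] If $a<\underline a(\theta,p)$, the optimal radial functions are linearly unstable and no extremal is radial.
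\end{enumerate}
\end{theorem}

For $\theta=1$, Dolbeault, Esteban and Loss \cite{DEL} proved that extremals are radial whenever $a\ge\underline a(1,p)$; see \cite{FLZ} for the analogue with an $L^m$ norm of the gradient. The case $\theta<1$ is different. Dolbeault, Esteban, Tarantello and Tertikas \cite{DETT} showed that a continuous surface separates symmetry from symmetry breaking. They also showed that, for $p$ near $2$ and $\theta$ near $\vartheta$, symmetry is lost while the radial function is still stable, so that a radial and a non-radial extremal coexist on that surface. Further symmetry ranges are given in \cite{DEFT}.

Much less is known on the other side of the surface, and \cite{DETT} points out that no uniqueness result is available for non-radial extremals. The present picture comes from expansions and numerical computations of Dolbeault and Esteban \cite{DE2,DE3}, who distinguish two scenarios. In the first, the extremals jump once, from a radial to a non-radial function. In the second, they bifurcate from the radial ones and vary continuously. We shall see that, in dimensions two and three, the second scenario fails for every $p$ when $\theta$ is near $\vartheta$, and that a third one occurs.

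\medskip We begin with $\theta=\vartheta$. By Theorem~\ref{T:known}~(i), existence is only in question when $\CKN=\CGN$, a case which is left open in \cite{DE1,DE3}. We settle it for $d=2$ and $d=3$.

\begin{theorem}\label{T:critical}
Let $d\in\{2,3\}$, $p\in(2,2^*)$ and $\theta=\vartheta$. There is a finite number $a_\star(p)<0$ such that \eqref{CKN} has an extremal if and only if $a_\star(p)\le a<a_c$. Moreover, $\CKN>\CGN$ if $a>a_\star(p)$, and $\CKN=\CGN$ if $a\le a_\star(p)$.
\end{theorem}

At $a=a_\star(p)$, the best constant is thus reached in two ways: by an extremal, and by sequences which concentrate. When $\theta$ is slightly larger than $\vartheta$, both turn into extremals.

\begin{theorem}\label{T:jump}
Let $d\in\{2,3\}$ and $p\in(2,2^*)$. There exists $\theta_0\in(\vartheta,1)$ such that, for every $\theta\in(\vartheta,\theta_0)$, there is a weight $a=a_\theta$ for which \eqref{CKN} has two positive extremals $u_\theta^-$ and $u_\theta^+$ with $\sH[u_\theta^-]<\sH[u_\theta^+]$, and:
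\begin{enumerate}
\item[(i)] $u_\theta^+$ is not radial. As $\theta\to\vartheta$, we have $a_\theta\to a_\star(p)$ and $\sH[u_\theta^+]\to\infty$, while $\sH[u_\theta^-]$ stays bounded.
\item[(ii)] For any choice of an extremal $u_a$ for each weight $a$,
\[
\limsup_{a\downarrow a_\theta}\sH[u_a]\le\sH[u_\theta^-]<\sH[u_\theta^+]\le\liminf_{a\uparrow a_\theta}\sH[u_a]\,.
\]
\item[(iii)] The best constant is not differentiable with respect to $a$ at $a_\theta$.
\end{enumerate}
\end{theorem}

In other words, there is a first order phase transition for every exponent. If $u_\theta^-$ is radial, this transition is the loss of symmetry itself. Our main result is that, in an explicit range of exponents, it occurs after symmetry has been lost.

\begin{theorem}\label{T:second}
Assume that $d=2$ and $p\ge16$, or that $d=3$ and $5\le p<6$. Then $a_\star(p)<\underline a(\vartheta,p)$, and $\theta_0$ can be chosen so that $a_\theta<\underline a(\theta,p)$ for all $\theta\in(\vartheta,\theta_0)$. For these parameters, $u_\theta^-$ and $u_\theta^+$ are two non-radial extremals which are not related by any invariance of \eqref{CKN}.
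\end{theorem}

As far as we know, this is the first example of non-uniqueness among non-radial extremals of \eqref{CKN}. The values $16$ and $5$ come from simple estimates and we do not claim that they are optimal.

\medskip Theorems~\ref{T:jump} and~\ref{T:second} give no information on the size of $\theta_0-\vartheta$. As $p\to2^*$, the best constant can be computed asymptotically for every $a<0$, and the second transition turns out to occupy a fixed fraction of the interval $[\vartheta,1]$. With $K_0$ the modified Bessel function, define for $\mu>a_c^2$
\[
\sE_2(\mu):=\mu\,\exp\Big(-4\sum_{k\ge1}K_0(2\pi k\sqrt\mu)\Big),\qquad\sE_3(\mu):=\Big(\sum_{j=\frac12,\frac32,\ldots}\Big(1-\frac j{\sqrt{j^2+\mu-1/4}}\Big)\Big)^2,
\]
and let $\sS:=1/(\vartheta^\vartheta\,\eta^\eta\,\CGN(p))$.

\begin{theorem}\label{T:limit}
Let $d\in\{2,3\}$. Fix $\kappa\in(0,1)$ and take $\theta=1-\kappa\,\eta$.
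\begin{enumerate}
\item[(i)] For every $a<0$,
\[
\lim_{p\to2^*}\Big(\theta^\theta\,(1-\theta)^{1-\theta}\,\sS\,\CKN(\theta,p,\Lambda)\Big)^{-1/\eta}=\min_{\mu>\Lambda}\frac{\sE_d(\mu)}{(\mu-\Lambda)^\kappa}\,.
\]
\item[(ii)] Assume that $\sE_d^{1/\kappa}$ is not convex, which is the case for all $\kappa$ close to $1$. Then, for $p$ close enough to $2^*$, there is a weight $a<\underline a(\theta,p)$ for which \eqref{CKN} has two non-radial extremals with different Hardy quotients.
\end{enumerate}
\end{theorem}

Let us comment on the method. As in \cite{DE2,DE3}, we parametrize the problem by the case $\theta=1$. Concentration then singles out a value $\Lambda_\infty$ of the parameter $\Lambda$; a related expansion appears in \cite{DE1}. The principle that an extremal exists as soon as a second best constant exceeds its local, curvature driven value goes back to Djadli and Druet \cite{DD} for the Sobolev inequality on manifolds; see also \cite{MS} for Gagliardo-Nirenberg inequalities. The main point here is that, in dimensions two and three, this strict inequality holds for \emph{all} exponents. In dimension three, this comes from equal-area coordinates on $\mathbb S^2$, in which the curvature contributes exactly one term to the energy. Theorem~\ref{T:limit} rests on the regular part of a Green function, whose role in nearly critical problems is classical \cite{BP,RW}.

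\medskip The plan is the following. Section~\ref{S:prelim} reduces \eqref{CKN} to the study of a function of one variable, and Section~\ref{S:conc} determines the behavior of this function at infinity. Theorems~\ref{T:critical} and~\ref{T:jump} are proved in Section~\ref{S:jump}, Theorem~\ref{T:second} in Section~\ref{S:second} and Theorem~\ref{T:limit} in Section~\ref{S:limit}. From now on, $d\in\{2,3\}$.

\section{Preliminaries}\label{S:prelim}

\subsection{The Emden-Fowler transformation}

Let $\cC:=\R\times\mathbb S^{d-1}$ with its Riemannian measure, and write $w(s,\omega)=|x|^{a_c-a}\,u(x)$ with $x=e^s\omega$. With $\cE_\mu[w]:=\|\nabla w\|_2^2+\mu\,\|w\|_2^2$, inequality \eqref{CKN} becomes
\begin{equation}\label{cyl}
\|w\|_p^2\le\CKN(\theta,p,\Lambda)\,\cE_\Lambda[w]^\theta\,\|w\|_2^{2(1-\theta)}\quad\forall\,w\in H^1(\cC)\,,
\end{equation}
and $\sH[u]=\cE_\Lambda[w]/\|w\|_2^2$. We call $w$ radial if it depends only on $s$. For $\mu>0$, let
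\[
\sK(\mu):=\inf_{w\in H^1(\cC)\setminus\{0\}}\frac{\cE_\mu[w]}{\|w\|_p^2}=\frac1{\CKN(1,p,\mu)}\,.
\]
This function is positive, increasing and concave, hence continuous. By \cite{CW}, the infimum is achieved by a positive function, which we normalize so that
\begin{equation}\label{EL}
-\Delta w+\mu\,w=w^{p-1}\quad\mbox{on }\cC\,,\qquad\sK(\mu)=\|w\|_p^{p-2}\,.
\end{equation}

\subsection{The Euclidean ground state}

By scaling, the corresponding infimum on $\R^d$ is
\begin{equation}\label{eucl}
\inf_{v\in H^1(\R^d)\setminus\{0\}}\frac{\|\nabla v\|_2^2+m\,\|v\|_2^2}{\|v\|_p^2}=\sS\,m^\eta\quad\forall\,m>0\,.
\end{equation}
The equation $-\Delta Q+Q=Q^{p-1}$ has, up to translations, a unique positive solution in $H^1(\R^d)$, which is radial and decreasing \cite{GNN,Kw}. It achieves \eqref{eucl} for $m=1$, both $Q$ and $\nabla Q$ decay exponentially, and
\[
\|Q\|_p^{p-2}=\sS\,,\qquad\|Q\|_2^2=\eta\,\|Q\|_p^p\,.
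\]
We compare the cylinder with $\R^d$ through the functions
\[
\Phi(\mu):=\big(\sK(\mu)/\sS\big)^{1/\eta}\,,\qquad\sD(\mu):=\mu-\Phi(\mu)\,,
\]
so that $\sK(\mu)=\sS\,(\mu-\sD(\mu))^\eta$.

\subsection{Reduction to one variable}

For $\theta\in[\vartheta,1)$, let $\kappa:=(1-\theta)/\eta\in(0,1]$. The critical case $\theta=\vartheta$ corresponds to $\kappa=1$. Let $\cM(\kappa,\Lambda)$ be the set, possibly empty, of the minimum points of
\[
\mu\mapsto g(\mu;\kappa,\Lambda):=\log\Phi(\mu)-\kappa\,\log(\mu-\Lambda)\quad\mbox{on }(\Lambda,\infty)\,.
\]

\begin{lemma}\label{L:red}
Let $\theta\in[\vartheta,1)$ and $\Lambda>0$.
\begin{enumerate}
\item[(i)] The best constant is given by
\[
\frac1{\CKN(\theta,p,\Lambda)}=\theta^\theta\,(1-\theta)^{1-\theta}\,\sS\,\Big(\inf_{\mu>\Lambda}\frac{\Phi(\mu)}{(\mu-\Lambda)^\kappa}\Big)^\eta.
\]
\item[(ii)] A function $w$ is an extremal of \eqref{cyl} if and only if it achieves $\sK(\mu)$ for some $\mu\in\cM(\kappa,\Lambda)$. Its Hardy quotient is then $\theta\,(\mu-\Lambda)/(1-\theta)$.
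\item[(iii)] If $\Lambda<\Lambda'$, $\mu\in\cM(\kappa,\Lambda)$ and $\mu'\in\cM(\kappa,\Lambda')$, then $\mu\le\mu'$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $w\ne0$ and $\mu>\Lambda$, the weighted arithmetic-geometric mean inequality gives
\[
\cE_\Lambda[w]^\theta\,\|w\|_2^{2(1-\theta)}\le\theta^\theta\,(1-\theta)^{1-\theta}\,\frac{\cE_\mu[w]}{(\mu-\Lambda)^{1-\theta}}\,,
\]
with equality if and only if $\cE_\Lambda[w]/\|w\|_2^2=\theta\,(\mu-\Lambda)/(1-\theta)$. We divide by $\|w\|_p^2$ and minimize the right hand side in $(w,\mu)$, in either order. This proves (i) and (ii).

In (iii) we may assume that $\mu>\Lambda'$. Adding $g(\mu;\kappa,\Lambda)\le g(\mu';\kappa,\Lambda)$ and $g(\mu';\kappa,\Lambda')\le g(\mu;\kappa,\Lambda')$, we get $(\mu'-\Lambda)(\mu-\Lambda')\le(\mu-\Lambda)(\mu'-\Lambda')$, that is, $(\mu'-\mu)(\Lambda'-\Lambda)\ge0$.
\end{proof}

\section{The concentration regime: approaching $\mu=\infty$}\label{S:conc}

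\subsection{Equal-area coordinates}

We use coordinates $z=(s,y)\in\R\times\R^{d-1}$ on $\cC$, centered at a given point. If $d=2$, $y\in(-\pi,\pi)$ is the angle. If $d=3$, $y$ is the Lambert projection: the point of $\mathbb S^2$ with polar angle $\phi$ and longitude $\psi$ is sent to $y=\rho\,(\cos\psi,\sin\psi)$, with $\rho=2\sin(\phi/2)$. Then $\sin\phi\,d\phi=\rho\,d\rho$ and
\[
|\nabla_\omega w|^2=\Big(1-\frac{\rho^2}4\Big)\,|\partial_\rho w|^2+\frac{|\partial_\psi w|^2}{\rho^2\,(1-\rho^2/4)}\,.
\]
For a function $v$ on $\R^d$, let
\[
\mathcal B[v]:=0\quad\mbox{if }d=2\,,\qquad\mathcal B[v]:=\frac14\int_{\R^3}|y\cdot\nabla_yv|^2\,dz\quad\mbox{if }d=3\,.
\]
In both dimensions the measure of $\cC$ is $dz$, and any function $v$ supported in $\{|y|\le1\}$ satisfies
\begin{equation}\label{chart}
\int_\cC|\nabla v|^2\ge\int_{\R^d}|\nabla_zv|^2\,dz-\mathcal B[v]\,,
\end{equation}
\emph{with equality if $v$ depends only on $s$ and $|y|$.} The ratio $\mathcal B[v]/\|v\|_2^2$ is invariant under dilations. We define
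\[
\Lambda_\infty:=\frac{\mathcal B[Q]}{\|Q\|_2^2}\,,\qquad\Lambda_\star:=\sup_{\mu>0}\sD(\mu)\,.
\]

\begin{proposition}\label{P:main}
For $d\in\{2,3\}$ and every $p\in(2,2^*)$,
\[
\lim_{\mu\to\infty}\sD(\mu)=\Lambda_\infty<\Lambda_\star<\infty\,.
\]
\end{proposition}

The proof occupies the rest of this section. We fix a smooth function $\chi=\chi(|y|)$ with values in $[0,1]$, equal to $1$ for $|y|\le1/2$ and to $0$ for $|y|\ge1$.

\subsection{Lower bounds on $\sD$}

\begin{lemma}\label{L:test}
We have $\liminf_{\mu\to\infty}\sD(\mu)\ge\Lambda_\infty$. If $d=3$, then $\sD(\mu)>\Lambda_\infty$ for all large $\mu$.
\end{lemma}

\begin{proof}
Let $\mathcal N[v]:=\mathcal B[v]-\Lambda_\infty\,\|v\|_2^2$ and
\[
J_\varepsilon[v]:=\frac{\|\nabla v\|_2^2+\|v\|_2^2-\varepsilon\,\mathcal N[v]}{\|v\|_p^2}\,,
\]
where the norms are taken on $\R^d$. Let $h\in C_c^\infty(\R^d)$ depend only on $s$ and $|y|$. For $m$ large and $\varepsilon=1/m$, we test $\sK(m+\Lambda_\infty)$ with $\chi(|y|)\,(Q+\varepsilon h)(\sqrt m\,z)$. Equality holds in \eqref{chart}, and the cut-off produces exponentially small errors. Hence, for some $c>0$,
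\begin{equation}\label{test}
\sK(m+\Lambda_\infty)\le m^\eta\,\Big(J_\varepsilon[Q+\varepsilon h]+O\big(e^{-c\sqrt m}\big)\Big)\,.
\end{equation}
Since $\mathcal N[Q]=0$, we have $J_\varepsilon[Q]=\sS$. The choice $h=0$ gives $\Phi(m+\Lambda_\infty)\le m+o(1)$, which is the first claim.

Now let $d=3$. The functional $J_0$ is of class $C^2$ near its minimizer $Q$, so that
\[
J_\varepsilon[Q+\varepsilon h]=\sS+\varepsilon^2\,\Big(\tfrac12\,J_0''[Q](h,h)-\frac2{\|Q\|_p^2}\int_{\R^3}F\,h\,dz\Big)+o(\varepsilon^2)\,,
\]
where
\[
F:=-\tfrac14\,\mathrm{div}_y\big(y\,(y\cdot\nabla_yQ)\big)-\Lambda_\infty\,Q\,.
\]
The function $F$ is continuous and depends only on $s$ and $|y|$. On the axis $y=0$ it equals $-\Lambda_\infty\,Q<0$. We can therefore choose $h$ with $\int F\,h\,dz>0$. After replacing $h$ by a small positive multiple, the coefficient of $\varepsilon^2$ is negative. By \eqref{test}, $\sK(m+\Lambda_\infty)<\sS\,m^\eta$ for $m$ large, that is, $\sD(m+\Lambda_\infty)>\Lambda_\infty$.
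\end{proof}

If $d=2$, then $\Lambda_\infty=0$, and the strict inequality comes from small values of $\mu$. We prove it in a quantitative form, which will be used again in Section~\ref{S:second}.

\begin{lemma}\label{L:plane}
Let $d=2$, $q:=p/2$ and let $\zeta$ be the Riemann zeta function. Then
\[
\Phi(\mu)\le q\,\Gamma(q+1)\,\zeta(q)\,\mu^{\frac{q+1}2}\quad\forall\,\mu>0\,.
\]
In particular, $\sD(\mu)>0$ for small $\mu$.
\end{lemma}

\begin{proof}
Here $\eta=1/q$. The test function $e^{-\sqrt\mu\,|s|}$ gives
\[
\sK(\mu)^q\le(4\pi\sqrt\mu)^q\,\frac{q\,\sqrt\mu}{2\pi}\,.
\]
Let $G$ be the Green function of $-\Delta+1$ on $\R^2$. By duality and Young's inequality, with $p'=p/(p-1)$,
\[
\frac1\sS=\sup_{f\ne0}\frac{\langle f,G*f\rangle}{\|f\|_{p'}^2}\le\|G\|_q\,.
\]
Let $\overline G(z):=\frac1{4\pi}\log(1+2/|z|^2)$ and $\xi:=2/(2+|z|^2)\in(0,1)$. A direct computation gives
\[
(-\Delta+1)\,\overline G=\delta_0+\frac1{4\pi}\,\big(-\log(1-\xi)-2\,\xi^2\big)\,.
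\]
The last term is nonnegative, because $1/(1-\xi)\ge4\,\xi$. Hence $G\le\overline G$, and
\[
\sS^{-q}\le\|\overline G\|_q^q=\frac{2\pi}{(4\pi)^q}\int_0^\infty\frac{t^q\,e^t}{(e^t-1)^2}\,dt=\frac{2\pi}{(4\pi)^q}\,\Gamma(q+1)\,\zeta(q)\,.
\]
We conclude by multiplying the bounds on $\sK(\mu)^q$ and $\sS^{-q}$.
\end{proof}

\subsection{The upper bound on $\sD$}

\begin{lemma}\label{L:blowup}
We have $\limsup_{\mu\to\infty}\sD(\mu)\le\Lambda_\infty$.
\end{lemma}

\begin{proof}
The first step is the usual blow-up analysis of least energy solutions, as in \cite{CW,NT}. Let $\mu_n\to\infty$ and let $w_n$ be a positive minimizer satisfying \eqref{EL}, with its maximum at the center of the coordinates. Consider $v_n:=\mu_n^{-1/(p-2)}\,w_n$ as a function on the cylinder $\cC_n$, whose metric is $\mu_n$ times that of $\cC$. It solves $-\Delta v_n+v_n=v_n^{p-1}$, and by Lemma~\ref{L:test}
\begin{equation}\label{mass}
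\|v_n\|_{H^1(\cC_n)}^2=\|v_n\|_{L^p(\cC_n)}^p=\big(\mu_n^{-\eta}\,\sK(\mu_n)\big)^{\frac p{p-2}}\le\|Q\|_p^p+o(1)\,.
\end{equation}
The manifolds $\cC_n$ have uniformly bounded geometry and $p$ is subcritical, so that $v_n$ is uniformly bounded in $C^{2,\alpha}$ for some $\alpha>0$. At the maximum point, $v_n\ge1$. In the coordinates $\sqrt{\mu_n}\,z$, any $C^2_{\rm loc}$ limit is a positive solution in $H^1(\R^d)$ with its maximum at the origin. Hence $v_n\to Q$ in $C^2_{\rm loc}$.

Let $r$ be the distance to the center in $\cC_n$. By \eqref{mass}, the limit $Q$ carries the whole $L^p$ norm. Together with the uniform gradient bound, this provides $R>0$ such that $v_n^{p-2}\le1/4$ on $\{r\ge R\}$ for $n$ large. Let $r_L:=\min(r,L)$. Testing the equation with $e^{r_L}\,v_n$, we obtain
\[
\int_{\cC_n}|\nabla(e^{r_L/2}\,v_n)|^2+\int_{\cC_n}\Big(1-\tfrac14\,|\nabla r_L|^2-v_n^{p-2}\Big)\,e^{r_L}\,v_n^2=0\,.
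\]
The bracket is at least $1/2$ on $\{r\ge R\}$. Letting $L\to\infty$, we find
\begin{equation}\label{agmon}
\int_{\cC_n}e^r\,\big(|\nabla v_n|^2+v_n^2\big)\le C\,,
\end{equation}
with $C$ independent of $n$.

Now let $\tilde w_n:=\chi\,w_n$. We have $r\ge\sqrt{\mu_n}\,|y|$. By \eqref{agmon} and the uniform bound on $v_n$, replacing $w_n$ by $\tilde w_n$ changes the quotient which defines $\sK(\mu_n)$ by a factor $1+O(e^{-\sqrt{\mu_n}/2})$. By \eqref{agmon} and the $C^1_{\rm loc}$ convergence,
\[
\lambda_n:=\mathcal B[\tilde w_n]/\|\tilde w_n\|_2^2\to\Lambda_\infty\,.
\]
Using \eqref{chart} and then \eqref{eucl}, we get
\[
\sK(\mu_n)\,\Big(1+O\big(e^{-\sqrt{\mu_n}/2}\big)\Big)\ge\frac{\|\nabla_z\tilde w_n\|_2^2+(\mu_n-\lambda_n)\,\|\tilde w_n\|_2^2}{\|\tilde w_n\|_p^2}\ge\sS\,(\mu_n-\lambda_n)^\eta\,.
\]
Hence $\Phi(\mu_n)\ge\mu_n-\Lambda_\infty-o(1)$.
\end{proof}

Proposition~\ref{P:main} follows from Lemmas~\ref{L:test}, \ref{L:plane} and~\ref{L:blowup}, since $\sD$ is continuous and $\sD(\mu)<\mu$. These facts also give:

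\begin{corollary}\label{C:max}
The set $\cM_\star:=\{\mu>0:\sD(\mu)=\Lambda_\star\}$ is a nonempty compact subset of $(\Lambda_\star,\infty)$.
\end{corollary}

We finally estimate $\Lambda_\infty$.

\begin{lemma}\label{L:third}
If $d=3$, then $\Lambda_\infty>1/3$.
\end{lemma}

\begin{proof}
With $r=|z|$ and integrals taken over $\R^3$, let
\[
M:=\int Q^2\,,\quad M_2:=\int r^2\,Q^2\,,\quad P_2:=\int r^2\,Q^p\,,\quad T:=\int r^2\,|Q'|^2\,.
\]
We have $y\cdot\nabla_yQ=(|y|/r)^2\,r\,Q'$, and the average of $(|y|/r)^4$ on $\mathbb S^2$ is $8/15$. Hence $\Lambda_\infty=2\,T/(15\,M)$. Testing the equation of $Q$ with $r^2\,Q$ and with $r^3\,Q'$ gives
\[
T-3\,M+M_2=P_2\,,\qquad T=5\,M_2-\frac{10}p\,P_2\,.
\]
After eliminating $M_2$, we obtain
\[
\Lambda_\infty=\frac13+\frac{p-2}{9\,p}\,\frac{P_2}M>\frac13\,.\qedhere
\]
\end{proof}

\section{Existence at the threshold and coexistence of extremals}\label{S:jump}

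Let $a_\star(p):=a_c-\sqrt{\Lambda_\star}$. By Proposition~\ref{P:main} and Lemma~\ref{L:third}, $\Lambda_\star>a_c^2$, so that $a_\star(p)<0$.

\subsection{Proof of Theorem~\ref{T:critical}}

For $\kappa=1$, Lemma~\ref{L:red} (i) reads
\[
\Big(\frac{\CGN(p)}{\CKN(\vartheta,p,\Lambda)}\Big)^{1/\eta}=\inf_{\mu>\Lambda}\frac{\Phi(\mu)}{\mu-\Lambda}\,,\qquad\mbox{where}\quad\frac{\Phi(\mu)}{\mu-\Lambda}=1+\frac{\Lambda-\sD(\mu)}{\mu-\Lambda}\,.
\]
This ratio tends to $\infty$ as $\mu\to\Lambda$, and to $1$ as $\mu\to\infty$.
\begin{itemize}
\item If $\Lambda<\Lambda_\star$, it is less than $1$ on $\cM_\star$. The infimum is less than $1$ and is achieved.
\item If $\Lambda=\Lambda_\star$, it is at least $1$, with equality exactly on $\cM_\star$. The infimum is $1$ and is achieved, by Corollary~\ref{C:max}.
\item If $\Lambda>\Lambda_\star$, it is everywhere larger than $1$. The infimum is $1$ and is not achieved.
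\end{itemize}
The conclusion follows from Lemma~\ref{L:red} (ii).\qed

\subsection{Proof of Theorem~\ref{T:jump}}

Fix $R\ge\Lambda_\star+2$ with $R>\max\cM_\star$. By Proposition~\ref{P:main}, there is $\varepsilon\in(0,\min\{1,\Lambda_\star\})$ such that $\sD\le\Lambda_\star-2\,\varepsilon$ on $[R,\infty)$. For $\Lambda\in I:=[\Lambda_\star-\varepsilon,\Lambda_\star+\varepsilon]$, let
\[
g_-(\kappa,\Lambda):=\min_{\Lambda<\mu\le R}g(\mu;\kappa,\Lambda)\,,\qquad g_+(\kappa,\Lambda):=\min_{\mu\ge R}g(\mu;\kappa,\Lambda)\,.
\]
The function $g_-$ is continuous on $(0,1]\times I$. By the proof of Theorem~\ref{T:critical}, $g_-(1,\Lambda)$ has the sign of $\Lambda-\Lambda_\star$. Since $\Phi(\mu)/\mu\to1$ at infinity, $g_+$ is well defined and continuous on $(0,1)\times I$.

For $\mu\ge R$ and $\Lambda\in I$, we have $\mu-\Lambda\ge1$ and $\Lambda-\sD(\mu)\ge\varepsilon$. Therefore
\begin{equation}\label{barrier}
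\log\Big(1+\frac\varepsilon\mu\Big)\le g(\mu;\kappa,\Lambda)\le\log\frac{\Phi(\mu)}{\mu-\Lambda_\star-1}+(1-\kappa)\,\log\mu\,.
\end{equation}
The lower bound shows that $g_+>0$. In the upper bound, we first let $\kappa\to1$ and then $\mu\to\infty$. This shows that $g_+(\kappa,\cdot)\to0$ uniformly on $I$ as $\kappa\to1$.

For $\kappa<1$ close to $1$, that is, for $\theta>\vartheta$ close to $\vartheta$, the difference $g_--g_+$ is thus negative at $\Lambda_\star-\varepsilon$ and positive at $\Lambda_\star+\varepsilon$. It vanishes at some $\Lambda_\theta\in I$. Hence $\cM(\kappa,\Lambda_\theta)$ contains a point $\mu_-\le R$ and a point $\mu_+\ge R$.

The common value $g_\pm(\kappa,\Lambda_\theta)$ tends to $0$ as $\theta\to\vartheta$. By the sign of $g_-(1,\cdot)$, this forces $\Lambda_\theta\to\Lambda_\star$. By the lower bound in \eqref{barrier}, it also forces $\mu_+\to\infty$. We choose $\theta_0$ so that $\mu_+>\max\{R,\underline\Lambda(1,p)\}$ for $\theta<\theta_0$, and set $a_\theta:=a_c-\sqrt{\Lambda_\theta}$.

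By Lemma~\ref{L:red} (ii), positive minimizers for $\sK(\mu_\pm)$ yield extremals $u_\theta^\pm$ with
\[
\sH[u_\theta^\pm]=\frac\theta{1-\theta}\,(\mu_\pm-\Lambda_\theta)\,.
\]
The minimizer for $\sK(\mu_+)$ is not radial, by Theorem~\ref{T:known} (ii) applied with $\theta=1$. This proves (i), and (ii) follows from Lemma~\ref{L:red} (ii)--(iii).

Finally, Lemma~\ref{L:red} (i) shows that, up to a fixed additive constant, the function $\Lambda\mapsto-\log\CKN(\theta,p,\Lambda)$ lies below both smooth functions $\eta\,g(\mu_\pm;\kappa,\cdot)$ near $\Lambda_\theta$, and touches them at $\Lambda_\theta$. Their slopes $(1-\theta)/(\mu_\pm-\Lambda_\theta)$ are different. This proves (iii).\qed

\section{The second transition: proof of Theorem~\ref{T:second}}\label{S:second}

It is enough to show that
\begin{equation}\label{goal}
\Lambda_\star>\underline\Lambda(\vartheta,p)=\frac{4\,(d-1)^2}{(p+2)^2}\,.
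\end{equation}
Indeed, $\Lambda_\theta\to\Lambda_\star$ as $\theta\to\vartheta$, and $\underline\Lambda$ is continuous in $\theta$. Hence \eqref{goal} gives $\Lambda_\theta>\underline\Lambda(\theta,p)$ for $\theta$ near $\vartheta$, and then no extremal is radial by Theorem~\ref{T:known} (ii).

If $d=3$ and $p\ge5$, Proposition~\ref{P:main} and Lemma~\ref{L:third} give
\[
\Lambda_\star>\Lambda_\infty>\frac13>\frac{16}{49}\ge\frac{16}{(p+2)^2}\,.
\]

If $d=2$, let $q=p/2\ge8$ and $\mu=1/(q^2-1)$. Then $\underline\Lambda(\vartheta,p)=(q+1)^{-2}=\mu\,\big(1-\frac2{q+1}\big)$. By Lemma~\ref{L:plane}, $\sD(\mu)>\underline\Lambda(\vartheta,p)$ as soon as
\[
A(q):=\frac{q\,(q+1)\,\Gamma(q+1)\,\zeta(q)}{2\,(q^2-1)^{(q-1)/2}}<1\,.
\]
We use Stirling's bound $\Gamma(q+1)\le\sqrt{2\pi q}\,q^q\,e^{-q+1/(12q)}$ and the inequality $\log(1-q^{-2})\ge-1/(q^2-1)$ to get
\[
A(q)\le\sqrt{\frac\pi2}\;q^{5/2}\,(q+1)\,\zeta(q)\,\exp\Big(-q+\frac1{12\,q}+\frac1{2\,q+2}\Big)\,.
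\]
The right hand side is decreasing for $q\ge8$, since its logarithmic derivative is at most $\frac5{2q}+\frac1{q+1}-1$. Its value at $q=8$ is less than $0.74$. This proves \eqref{goal}.\qed

\section{The nearly critical regime: approaching $p=2^*$}\label{S:limit}

In this section $p\ge4$ and $p\to2^*$, so that $\eta\to0$. Constants do not depend on $p$.

\subsection{The limit of $\Phi$}

\begin{proposition}\label{P:limit}
As $p\to2^*$, $\Phi\to\sE_d$ locally uniformly on $(a_c^2,\infty)$. Moreover, there is a constant $C_0$ such that $\Phi(\mu)\ge e^{-4}\,(\mu-C_0)$ for all $\mu>0$ and all $p$.
\end{proposition}

\begin{proof}
\emph{Step 1: the linear lower bound.} Let $w$ be supported in $\{|s|<1\}$, and set $v(x):=|x|^{-a_c}\,w(s,\omega)$ with $x=e^s\omega$. Then
\[
\cE_\mu[w]=\|\nabla v\|_2^2+(\mu-a_c^2)\,\|\,|x|^{-1}v\|_2^2\,,\qquad\|w\|_p=\|\,|x|^{-\eta}\,v\|_p\,.
\]
By \eqref{eucl}, $\cE_\mu[w]\ge\sS\,\big(e^{-4}(\mu-a_c^2)\big)^\eta\,\|w\|_p^2$ if $\mu>a_c^2$. For a general $w$, take a smooth partition $\sum_{j\in\mathbb Z}\sigma_j^2=1$ with $\sigma_j(s)=\sigma(s-j)$ and $\sigma$ supported in $(-1,1)$. Then $\cE_\mu[w]\ge\sum_j\cE_{\mu-C}[\sigma_jw]$ and $\sum_j\|\sigma_jw\|_p^2\ge\|w\|_p^2$. The bound follows with $C_0=C+a_c^2$.

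Since $\Phi$ is increasing and $\sE_d$ is continuous, it remains to prove convergence at each fixed $\mu>a_c^2$.

\smallskip\emph{Step 2: Green functions.} Let $G_\mu$ be the Green kernel of $-\Delta+\mu$ on $\cC$, and $\Gamma_m$ that of $-\Delta+m$ on $\R^d$. We identify $\cC$ with $\R^d\setminus\{0\}$, fix a unit vector $\mathsf e$, and set $\widetilde G_\mu(x,x'):=(|x|\,|x'|)^{-a_c}\,G_\mu(x,x')$. We claim that
\begin{equation}\label{robin}
\widetilde G_\mu(x,x')-\Gamma_{\sE_d(\mu)}(x,x')\to0\quad\mbox{as }x,\,x'\to\mathsf e\,.
\end{equation}
If $d=2$, $G_\mu$ is the periodization of $\frac1{2\pi}K_0(\sqrt\mu\,|z|)$, and \eqref{robin} follows from $K_0(t)=-\log t+{\rm const}+o(1)$ as $t\to0$. If $d=3$, then $\widetilde G_{1/4}=1/(4\pi|x-x'|)$. The kernel $G_{1/4}-G_\mu$ is continuous, by the resolvent identity and because Green kernels are square integrable in each variable. An expansion in spherical harmonics shows that its value on the diagonal is
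\[
\sum_{j=\frac12,\frac32,\ldots}\frac{2j}{4\pi}\,\Big(\frac1{2j}-\frac1{2\sqrt{j^2+\mu-1/4}}\Big)=\frac{\sqrt{\sE_3(\mu)}}{4\pi}\,.
\]
Since $4\pi\,\Gamma_m=1/|x-x'|-\sqrt m+o(1)$, this proves \eqref{robin}.

Fix $0<m_-<\sE_d(\mu)<m_+$. By \eqref{robin}, for all small $r>0$,
\begin{equation}\label{sandwich}
\Gamma_{m_+}\le\widetilde G_\mu\le\Gamma_{m_-}\quad\mbox{on }B\times B\,,\qquad B:=B_r(\mathsf e)\,.
\end{equation}

\smallskip\emph{Step 3: comparison of the dual problems.} By duality, $1/\sK(\mu)$ is the supremum of $\langle F,G_\mu F\rangle/\|F\|_{p'}^2$ on $\cC$, and $1/(\sS\,m^\eta)$ is the supremum of $\langle f,\Gamma_mf\rangle/\|f\|_{p'}^2$ on $\R^d$. If $f=|x|^{-a_c-2}\,F$, then
\[
\langle F,G_\mu F\rangle_{\cC}=\langle f,\widetilde G_\mu f\rangle_{\R^d}\,,\qquad\|F\|_{L^{p'}(\cC)}=\|\,|x|^\eta f\|_{L^{p'}(\R^d)}\,.
\]
In either problem, the supremum is achieved by $w^{p-1}$, where $w$ is a positive minimizer normalized as in \eqref{EL}. Let
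\[
\delta[w]:=\int_{B^c}w^p\,\Big/\int w^p\,.
\]
Restricting $w^{p-1}$ to $B$ lowers the quadratic form by at most $2\int_{B^c}w^p$. The restricted function therefore has a quotient at least $1-2\,\delta[w]$ times the supremum.

Let $w$ be a minimizer on $\cC$, and let $W:=m_+^{1/(p-2)}\,Q(\sqrt{m_+}\,(x-\mathsf e))$. We use each restricted function as a test function in the other problem. By \eqref{sandwich}, whenever the corresponding $\delta$ is less than $1/2$,
\begin{equation}\label{twosided}
(1-2\,\delta[w])^{1/\eta}\,(1-r)^2\,m_-\le\Phi(\mu)\le(1-2\,\delta[W])^{-1/\eta}\,(1+r)^2\,m_+\,.
\end{equation}
The proof will be complete if we show that, for fixed $r$, we have $\delta[W]=o(\eta)$ and, after an isometry of $\cC$, $\delta[w]=o(\eta)$.

\smallskip\emph{Step 4: the tail of $W$.} The constant $\sS$ is bounded as $p\to2^*$, so that $\|W\|_2^2=\eta\,\|W\|_p^p/m_+\to0$. Since $W$ is radially decreasing about $\mathsf e$, we have $W\le C\,\|W\|_2$ outside $B$. Hence
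\[
\delta[W]\le(C\,\|W\|_2)^{p-2}\,\eta/m_+=o(\eta)\,.
\]
In particular, \eqref{twosided} gives $\sK(\mu)\le C^\eta\,\sS$.

\smallskip\emph{Step 5: the tail of $w$.} Cover $\cC$ by geodesic balls $B_j$ of a common small radius. Choose cut-off functions $\psi_j$ equal to $1$ on $B_j$, with $\sum_j(\psi_j^2+|\nabla\psi_j|^2)\le C$. Let $\delta_j$ be the fraction of $\int w^p$ carried by $B_j$. We have
\[
\sK(\mu)\,\|w\|_p^2\,\sum_j\delta_j^{2/p}\le\sum_j\cE_\mu[\psi_jw]\le C\,\cE_\mu[w]=C\,\sK(\mu)\,\|w\|_p^2\,.
\]
Since $\sum_j\delta_j\ge1$, some $\delta_j$ is at least a fixed constant $c>0$. After an isometry, this ball $B_j$ is centered at $\mathsf e$, and its closure lies in $B$ if the radius is small enough.

Let $\psi$ be a cut-off function equal to $0$ on $B_j$ and to $1$ outside $B$. By \eqref{EL} and H\"older's inequality,
\[
\sK(\mu)\,\|\psi w\|_p^2\le\cE_\mu[\psi w]=\int_\cC\psi^2\,w^p+\int_\cC|\nabla\psi|^2\,w^2\le(1-c)^{1/2}\,\sK(\mu)\,\|\psi w\|_p^2+C\,\|w\|_2^2\,.
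\]
Therefore
\begin{equation}\label{tail}
\delta[w]\le(C\,\tau)^{p/2}\,,\qquad\mbox{where}\quad\tau:=\|w\|_2^2/\cE_\mu[w]\,.
\end{equation}

If $d=2$, the kernel of $(-\Delta+\mu)^{-2}$ is bounded and integrable. Young's inequality gives $\|w\|_2^2\le C\,\|w^{p-1}\|_{p'}^2$, that is, $\tau\le C\,\sK(\mu)$. Since $H^1(\cC)$ contains unbounded functions, $\sK(\mu)\to0$ as $p\to\infty$. By \eqref{tail}, $\delta[w]=o(1/p)=o(\eta)$.

If $d=3$, let $\sS_*$ be the best constant in $\sS_*\,\|v\|_6^2\le\|\nabla v\|_2^2$ on $\R^3$. Then $\cE_{1/4}[\,\cdot\,]\ge\sS_*\,\|\cdot\|_6^2$ on $\cC$. Fix $\mu'\in(1/4,\mu)$. By H\"older's inequality, and by using $w$ as a test function for $\sK(\mu')$,
\begin{equation}\label{tau}
\sS_*^\vartheta\,(\mu'-\tfrac14)^\eta\le\sK(\mu')\le\sK(\mu)\,\big(1-(\mu-\mu')\,\tau\big)\,.
\end{equation}
The truncated bubble $U:=\big((\eta^2+|x|^2)^{-1/2}-(\eta^2+1)^{-1/2}\big)_+$ satisfies the standard estimates $\|U\|_{H^1}^2\le(\sS_*+C\eta)\,\|U\|_6^2$ and $\|U\|_\infty\le C\,\eta^{-1/2}\,\|U\|_6$. Since $\|U\|_6^6\le\|U\|_\infty^{6-p}\,\|U\|_p^p$ and $6-p=2\,p\,\eta$, we get $\sS\le\sS_*+O(\eta\,|\log\eta|)$. By Step~4, the same bound holds for $\sK(\mu)$. Hence \eqref{tau} gives $\tau=O(\eta\,|\log\eta|)$, and \eqref{tail} gives $\delta[w]=o(\eta)$.
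\end{proof}

\subsection{Proof of Theorem~\ref{T:limit}}

Part (i) follows from Lemma~\ref{L:red} (i) and Proposition~\ref{P:limit}. Indeed, $a<0$ means that $\Lambda>a_c^2$. The monotonicity of $\Phi$ and its linear lower bound then keep the minimum points in a fixed compact subset of $(\Lambda,\infty)$.

Let us check that $\sE_d$ is not convex. Otherwise $\mu-\sE_d(\mu)$ would be concave with a finite limit at infinity, and would therefore stay below this limit. If $d=2$, this function is positive and tends to $0$. If $d=3$, the Euler-Maclaurin formula gives, with $\nu=\mu-1/4\to\infty$,
\[
\sqrt{\sE_3(\mu)}=\sqrt\nu-\frac1{24\,\nu^{1/2}}-\frac7{1920\,\nu^{3/2}}+O(\nu^{-5/2})\,,\qquad\mu-\sE_3(\mu)=\frac13+\frac1{180\,\nu}+O(\nu^{-2})\,.
\]
Both cases are contradictory. By continuity, $\sE_d^{1/\kappa}$ is not convex for $\kappa$ close to $1$.

Assume now that $\sE_d^{1/\kappa}$ is not convex. There are $a_c^2<\mu_1<\mu_2<\mu_3$ such that, at $\mu_2$, this function lies strictly above its chord between $\mu_1$ and $\mu_3$. The same is true of $\Phi^{1/\kappa}$ for $p$ near $2^*$. At any point of $\cM(\kappa,\Lambda)$, the function $\Phi^{1/\kappa}$ has a global supporting line, of the form $c\,(\mu-\Lambda)$. Hence $\mu_2\notin\cM(\kappa,\Lambda)$ for all $\Lambda$.

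By Proposition~\ref{P:limit}, there is $c_0>0$ such that $\Phi(\mu)\ge c_0\,\mu^\kappa$ for all $\mu\ge\mu_2$ and all $p$ near $2^*$. On the other hand, $\sE_d(a_c^2+2t)=O(t)$ as $t\to0$. We fix $t>0$ with $\sE_d(a_c^2+2t)<c_0\,t^\kappa$ and $a_c^2+2t<\mu_2$, and set $\Lambda_0:=a_c^2+t$. For $p$ near $2^*$, we then have $\cM(\kappa,\Lambda_0)\subset(\Lambda_0,\mu_2)$. By definition, $\cM(\kappa,\mu_2)\subset(\mu_2,\infty)$.

Consider the set of those $\Lambda\in[\Lambda_0,\mu_2]$ for which $\cM(\kappa,\Lambda)$ meets $(0,\mu_2]$, and the set of those for which it meets $[\mu_2,\infty)$. Both are closed and nonempty, and they cover the interval, so they have a common point $\Lambda$. As $\mu_2\notin\cM(\kappa,\Lambda)$, the set $\cM(\kappa,\Lambda)$ has two distinct elements. By Lemma~\ref{L:red} (ii), they give two extremals with different Hardy quotients. Finally,
\[
\underline\Lambda(\theta,p)\le\underline\Lambda(1,p)\to a_c^2<\Lambda_0\quad\mbox{as }p\to2^*,
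\]
so that both extremals are non-radial by Theorem~\ref{T:known} (ii).\qed

\medskip We close with the limits of these results. We have not shown that there are exactly two extremals at $a_\theta$, nor that there is only one transition inside the symmetry breaking region. If $d\ge4$, the correction to the Dirichlet integral in equal-area coordinates is no longer exactly quadratic in $y$. The argument of Lemma~\ref{L:test} then breaks down, and we do not know whether a second transition occurs. Our results also leave open the uniqueness of non-radial extremals when $\theta=1$. They do show that no such uniqueness statement can hold for the whole family \eqref{CKN}.

\begin{thebibliography}{99}
\bibitem{BP} H.~Brezis, L.~A.~Peletier, Asymptotics for elliptic equations involving critical growth, in: \emph{Partial Differential Equations and the Calculus of Variations, Vol.~I}, Birkh\"auser (1989), 149--192.
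\bibitem{CKN} L.~Caffarelli, R.~Kohn, L.~Nirenberg, First order interpolation inequalities with weights, \emph{Compositio Math.} 53 (1984), 259--275.
\bibitem{CW} F.~Catrina, Z.-Q.~Wang, On the Caffarelli-Kohn-Nirenberg inequalities: sharp constants, existence (and nonexistence), and symmetry of extremal functions, \emph{Comm. Pure Appl. Math.} 54 (2001), 229--258.
\bibitem{DDFT} M.~del Pino, J.~Dolbeault, S.~Filippas, A.~Tertikas, A logarithmic Hardy inequality, \emph{J. Funct. Anal.} 259 (2010), 2045--2072.
\bibitem{DD} Z.~Djadli, O.~Druet, Extremal functions for optimal Sobolev inequalities on compact manifolds, \emph{Calc. Var. Partial Differential Equations} 12 (2001), 59--84.
\bibitem{DE1} J.~Dolbeault, M.~J.~Esteban, Extremal functions for Caffarelli-Kohn-Nirenberg and logarithmic Hardy inequalities, \emph{Proc. Roy. Soc. Edinburgh Sect. A} 142 (2012), 745--767.
\bibitem{DE2} J.~Dolbeault, M.~J.~Esteban, A scenario for symmetry breaking in Caffarelli-Kohn-Nirenberg inequalities, \emph{J. Numer. Math.} 20 (2012), 233--249.
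\bibitem{DE3} J.~Dolbeault, M.~J.~Esteban, Branches of non-symmetric critical points and symmetry breaking in nonlinear elliptic partial differential equations, \emph{Nonlinearity} 27 (2014), 435--465.
\bibitem{DEFT} J.~Dolbeault, M.~J.~Esteban, S.~Filippas, A.~Tertikas, Rigidity results with applications to best constants and symmetry of Caffarelli-Kohn-Nirenberg and logarithmic Hardy inequalities, \emph{Calc. Var. Partial Differential Equations} 54 (2015), 2465--2481.
\bibitem{DEL} J.~Dolbeault, M.~J.~Esteban, M.~Loss, Rigidity versus symmetry breaking via nonlinear flows on cylinders and Euclidean spaces, \emph{Invent. Math.} 206 (2016), 397--440.
\bibitem{DET} J.~Dolbeault, M.~J.~Esteban, G.~Tarantello, The role of Onofri type inequalities in the symmetry properties of extremals for Caffarelli-Kohn-Nirenberg inequalities, in two space dimensions, \emph{Ann. Sc. Norm. Super. Pisa Cl. Sci.} (5) 7 (2008), 313--341.
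\bibitem{DETT} J.~Dolbeault, M.~J.~Esteban, G.~Tarantello, A.~Tertikas, Radial symmetry and symmetry breaking for some interpolation inequalities, \emph{Calc. Var. Partial Differential Equations} 42 (2011), 461--485.
\bibitem{FLZ} S.~Fan, G.-D.~Li, J.~Zhang, Symmetry and symmetry breaking for the general-$p$ Caffarelli-Kohn-Nirenberg inequality, arXiv:2611.38792.
\bibitem{FS} V.~Felli, M.~Schneider, Perturbation results of critical elliptic equations of Caffarelli-Kohn-Nirenberg type, \emph{J. Differential Equations} 191 (2003), 121--142.
\bibitem{GNN} B.~Gidas, W.-M.~Ni, L.~Nirenberg, Symmetry of positive solutions of nonlinear elliptic equations in $\R^n$, in: \emph{Mathematical Analysis and Applications, Part A}, Academic Press (1981), 369--402.
\bibitem{Kw} M.~K.~Kwong, Uniqueness of positive solutions of $\Delta u-u+u^p=0$ in $\R^n$, \emph{Arch. Rational Mech. Anal.} 105 (1989), 243--266.
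\bibitem{MS} M.~Mukherjee, U.~Sarkar, Gagliardo-Nirenberg extremals on manifolds with small holes, arXiv:2610.32173.
\bibitem{NT} W.-M.~Ni, I.~Takagi, On the shape of least-energy solutions to a semilinear Neumann problem, \emph{Comm. Pure Appl. Math.} 44 (1991), 819--851.
\bibitem{RW} X.~Ren, J.~Wei, On a two-dimensional elliptic problem with large exponent in nonlinearity, \emph{Trans. Amer. Math. Soc.} 343 (1994), 749--763.
\end{thebibliography}
\end{document}
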